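\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{exa}[lemma]{Example}

\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\dd}{\mathrm{d}}

\title[Dormant modular curves and pencils of binary forms]{Genus formulas for dormant modular curves via pencils of binary forms}
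\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoyama, Morita, and Wakabayashi gave a formula for the genus of the moduli curve of dormant $\mathrm{PGL}_2$-opers of level $N$ on $4$-pointed stable curves of genus $0$. Their proof is a computation of Chern characters, and it takes as input that this curve is proper. From the same input, we obtain their formula by counting the zeros of a resultant and of a $4\times 4$ determinant. Properness holds for $N=1$, but we show that it can fail for each $N\geq 2$, and the formula with it. We then prove a different genus formula, valid at every level without any properness assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A dormant $\mathrm{PGL}_2$-oper is, roughly speaking, a second-order linear differential equation in characteristic $p$ with as many solutions as possible. In the version of level $N$ developed in \cite{Wak1}, the solutions form a module of rank $2$ over the functions of $x^{p^N}$. On the projective line with four marked points, such opers with prescribed radii are parametrized by a curve. Aoyama, Morita, and Wakabayashi \cite{AMW} call it a \emph{dormant modular curve}. Their main theorem is a formula for its genus, which they apply to the towers of function fields obtained by varying $N$.

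The purpose of this paper is to give an elementary proof of that formula, and to replace it where it does not hold.

\subsection{Setting} \label{SSset}

Let $k$ be an algebraically closed field of odd characteristic $p$, let $N\geq 1$, and put $q:=p^N$. A \emph{radius} is an element $\lambda$ of $(\mbZ/q\mbZ)^\times/\{\pm1\}$. Exactly two integers between $0$ and $q$ represent $\pm2\lambda$, and their sum is $q$. We write $\lambda^\circledast$ for the smaller one and $\lambda^\odd$ for the odd one. (In the notation of \cite{AMW}, $\lambda^\odd=2\delta^{-1}(\lambda)+1$.)

Fix radii $\rho=(\rho_i)_{i=1}^4$, and let $S:=\mcO p^{\mathrm{Zzz...}}_{N,\rho,0,4}$ be the moduli space of $4$-pointed stable curves of genus $0$ equipped with a dormant $\mathrm{PGL}_2$-oper of level $N$ and radii $\rho$. Placing the marked points at
\[
(x_1,x_2,x_3,x_4)=(0,1,\infty,t),
\]
we write the forgetful morphism as $t:S\to\overline{\mcM}_{0,4}=\mbP^1$. Let $C$ be the set of \emph{cusps}, i.e., points of $S$ above $0,1,\infty$. Each cusp $s$ has a radius $\lambda_s$ at the node of its curve, and these radii identify $C$ with the combinatorial set $C_{N,\rho,0,4}$ of \cite{AMW} (cf. Section \ref{SSfacts}). The degree of $t$ is $d:=\sharp(C)/3$.

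\subsection{First result: The genus formula in the proper case}

The following is \cite[Theorem A]{AMW}, with the properness used in that paper displayed as a hypothesis.

\begin{intthm}[cf. Section \ref{SSproofA}] \label{ThA}
Suppose that $S$ is nonempty and proper; properness is automatic if $N=1$. Then the genus $g$ of $S$ is
\begin{equation} \label{EA1}
g=1+\frac{-3q+1+\sum_{i=1}^4\rho_i^\circledast(q-\rho_i^\circledast)}{6q}\cdot\sharp(C)-\sum_{s\in C}\frac{\lambda_s^\circledast(q-\lambda_s^\circledast)}{2q}.
\end{equation}
If in addition $\rho_i^\odd\leq\frac{q-3}{4}$ for all $i$, then
\begin{equation} \label{EA2}
g=1+\frac{-3+\sum_{i=1}^4\rho_i^\circledast}{6}\cdot\sharp(C)-\frac12\sum_{s\in C}\lambda_s^\circledast.
\end{equation}
\end{intthm}

The idea is that, for suitable representatives $e_i$ of $\pm2\rho_i$, every oper in $S$ is given by a rational function $P/Q$ of degree less than $q$ with ramification indices $e_i$. With suitable representatives $b_s$ of $\pm2\lambda_s$, we then prove
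\begin{align}
\sum_{s\in C}b_s^2&=d\Bigl(\sum_{i=1}^4e_i^2-1\Bigr), \label{EQ}\\
2g-2+3d&=d\sum_{i=1}^4e_i-\sum_{s\in C}b_s. \label{EL}
\end{align}
The first identity counts the zeros of the resultant of $P$ and $Q$. The second counts the zeros of a determinant formed from the values of $P/Q$ at the marked points. Formula \eqref{EA1} is a linear combination of the two, and \eqref{EA2} is a special case of \eqref{EL}.

\subsection{Second result: The genus formula in general}

In \cite{AMW}, properness is quoted from \cite[Theorems B and C]{Wak1}. The current version of those theorems asserts only that $t$ is affine, and finite near the boundary. In fact, \emph{Theorem \ref{ThA} is false if the properness hypothesis is omitted}. For $p=5$, $N\geq2$, and $\rho_i^\circledast=3$, the right-hand side of \eqref{EA1} is $4-20/5^N$, which is not an integer (cf. Example \ref{Excounter}). So no proof can give \eqref{EA1} for all $N$ and $\rho$.

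In general, let $\overline S$ be the smooth completion of the union of the components of $S$ that dominate $\overline{\mcM}_{0,4}$, and put $g:=1-\chi(\mcO_{\overline S})$. If $S$ is irreducible, as it is taken to be in \cite{AMW}, and $d>0$, then $g$ is the genus of its function field. We use this convention throughout, so that connectedness is never needed.

\begin{intthm}[cf. Section \ref{SSproofB}] \label{ThB}
For all $N$ and $\rho$ with $d>0$, we have
\[
g=\frac{3(1-d)}{2}+\frac1{2d}\sum_{\{s,s'\}}\bigl|\lambda_s^\odd-\lambda_{s'}^\odd\bigr|,
\]
where the sum runs over the unordered pairs of distinct cusps with $t(s)=t(s')$.
\end{intthm}

\subsection{Relations to earlier work}

The proof in \cite{AMW} identifies the logarithmic tangent bundle of $S$ with a higher direct image of horizontal sections of the adjoint bundle. It then analyzes $\mathcal D$-modules along the smoothing of a node, compares Frobenius push-forwards across a blow-up, and computes the Chern characters of the resulting kernels and cokernels. We need none of these steps, and we use no result proved in \cite{AMW}. Our inputs are the foundational facts in Section \ref{SSfacts}, which are also inputs there.

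The description of dormant opers by rational functions is due to Mochizuki \cite{Moc} for three points and to Osserman \cite{Oss1} for more points. Wakabayashi \cite{Wak2} extended the three-point case to higher level, and Proposition \ref{Pgood} is a four-point version of this description in families. The behavior in Lemma \ref{Lcusp} is familiar from admissible covers; for four-point covers of our type, see \cite{LiOs} and \cite[Section 2]{BoOs}. Lemma \ref{Lint} is a form of the usual deformation theory of tame covers. The degeneration of separable maps to inseparable ones, which lies behind the failure of properness, was studied in \cite{Oss2}.

For Theorem \ref{ThB}, we use a variant of the parabolic Frobenius pull-back of \cite{Wak3}. The link between higher levels and the Verschiebung appears in \cite{KoWa}, and rescaling a connection with vanishing $p$-curvature to a nilpotent Higgs field is a known device (cf. \cite{LaPa}).

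\section{Dormant opers as pencils of binary forms} \label{S2}

In this section, we attach a pencil of binary forms to the universal oper and describe it at each point of $S$ (cf. Proposition \ref{Pgood} and Lemma \ref{Lcusp}). A bar over an object defined on a local ring denotes its reduction modulo the maximal ideal.

\subsection{Foundational facts} \label{SSfacts}

We use the following. (Numbered items of \cite{Wak1} are cited with the numbering used in \cite{AMW}.)

\begin{itemize}
\item[(F1)] $S$ is a smooth curve, and $t$ is affine. It is finite \'etale over a neighborhood of $\{0,1,\infty\}$ \cite[Theorems B and C]{Wak1}. If $N=1$, then $t$ is finite \cite[Chapter II, Theorem 2.8]{Moc}.

\item[(F2)] Call a triple of radii $(\lambda_1,\lambda_2,\lambda_3)$ \emph{admissible} if, for each $1\leq M\leq N$, the distances from the $\lambda_i^\odd$ to $2p^M\mbZ$ satisfy the strict triangle inequalities and have sum less than $2p^M$. Let $\{j,j',j''\}=\{1,2,3\}$. Then $s\mapsto\lambda_s$ is a bijection from the cusps above $x_j$ to the radii $\lambda$ for which $(\rho_j,\rho_4,\lambda)$ and $(\rho_{j'},\rho_{j''},\lambda)$ are admissible \cite[Proposition 10.18]{Wak1}.

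\item[(F3)] By a \emph{dormant module} we mean a vector bundle with an action of the logarithmic differential operators of level $N-1$ having vanishing $q$-curvature. The universal oper on the universal curve $X/S$ is the projectivization of a dormant module $\mcF$ of rank $2$ with a line bundle quotient $\mcL$, such that the induced map from $\mcF$ to the logarithmic $1$-jets $J^1(\mcL)$ is an isomorphism. An oper determines such a pair up to tensoring with a dormant module of rank $1$ \cite[Proposition 5.14, Theorem 5.18]{Wak1}.

\item[(F4)] Let $F:X\to X^{(N)}$ be the $N$-th relative Frobenius morphism, and $\mcV$ the sheaf on $X^{(N)}$ of horizontal sections of $\mcF$. Away from marked points and nodes, $F^*\mcV=\mcF$, compatibly with base change (Cartier descent). Formally near a marked section $z=0$, there are a basis $\varepsilon,\varepsilon'$ of $\mcF$ and integers $m,m'$ such that $z^m\varepsilon$ and $z^{m'}\varepsilon'$ are horizontal. The \emph{exponents} $m,m'$ modulo $q$ are locally constant on $S$, and the radius is $(m'-m)/2$. The same description holds on a component of a singular fiber at the node, where it defines $\lambda_s$ \cite[Proposition-Definitions 4.8 and 4.13, Section 6.4]{Wak1}.
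\end{itemize}

A horizontal section is the jet of its image in $\mcL$. Hence $\mcV\to F_*\mcL$ is injective, and we call the sections of its image \emph{solutions}. If $\mu$ is the image of $\varepsilon$ in a trivialization of $\mcL$, then $\varepsilon$ is the jet $(\mu,m\mu+z\,\dd\mu/\dd z)$. So $\mu$ is a unit, and likewise $\varepsilon'$ maps to a generator of $\mcL$.

\subsection{The pencil of solutions}

Put $e_i:=\rho_i^\circledast$ for each $i$, except that, when $\sum_i\rho_i^\circledast$ is odd, we replace one largest $\rho_i^\circledast$ by $q-\rho_i^\circledast$. In both cases $\sum_ie_i$ is even and less than $2q$. Thus
\[
\sum_{i=1}^4e_i=2n+2\qquad\text{with }1\leq n<q.
\]
For a cusp $s$ above $x_j$, let $b_s$ be the member of $\{\lambda_s^\circledast,q-\lambda_s^\circledast\}$ for which $e_j+e_4+b_s$ is odd.

We work on one component of $S$ at a time, and denote its function field by $K$. After twisting $\mcF$ by multiples of the marked sections, its exponents at $x_i$ are $0,e_i$. On the generic fiber we then have
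\[
q\deg\mcV=\deg\mcF-\sum_ie_i=2(\deg\mcL-n).
\]
A further twist by a multiple of $q\cdot x_1$ gives $\deg\mcL=n$ and $\deg\mcV=0$. Let
\[
U\subseteq H^0(\mbP^1_K,\mcO(n))=K[x]_{\leq n}
\]
be the space of global solutions.

\begin{prop} \label{Pgood}
The space $U$ has dimension $2$. Let $s$ be a closed point of $S$ with local ring $R$, and choose a component of $X_s$. Let $Y\cong\mbP^1_R$ be obtained from $X_R$ by contracting the other component, if there is one, to a point $o$. Let $P,Q$ be an $R$-basis of $U\cap H^0(Y,\mcO(n))$, and put $f:=P/Q$. Then the following assertions hold.
\begin{itemize}
\item[(i)] $P$ and $Q$ have no common zero on $Y\setminus\{o\}$, and their Wronskian has divisor $\sum_i(e_i-1)x_i$ on $Y$. If a marked section $x_i=\{z=0\}$ avoids $o$ and $f$ is finite along it, then $f-f(x_i)$ is $z^{e_i}$ times a unit near that section.
\item[(ii)] If $s$ is a cusp, the ramification index of $\bar f$ at $o$ represents $\pm2\lambda_s$.
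\end{itemize}
\end{prop}

\begin{proof}
By (F4), $\mcV$ is a vector bundle on $(Y\setminus\{o\})^{(N)}$. Since $Y^{(N)}$ is a regular surface, it extends to a vector bundle $\mcV_Y$ on $Y^{(N)}$, and the map to $F_*\mcO(n)$ extends as well. On the special fiber this map is generically injective, hence injective. Therefore
\[
H^0(\overline{\mcV}_Y(-1))\subseteq H^0(\mbP^1_k,\mcO(n-q))=0.
\]
As $\overline{\mcV}_Y$ has degree $0$, it is trivial, and so is $\mcV_Y$. A global basis of $\mcV_Y$ gives a basis of $U$ with linearly independent reductions. Thus $P,Q$ form a global basis of $\mcV_Y$.

Away from $o$ and the marked sections, the jets of $P,Q$ are a basis of $\mcF$, so the Wronskian is a unit. Formally near $x_i$, the pair $(P,Q)$ is obtained from $(z^{e_i}\cdot\text{unit},\ \text{unit})$ by an invertible matrix of power series in $z^q$. Since $e_i<q$ and $p\nmid e_i$, assertion (i) follows.

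Let $m,m'$ be the exponents at $o$ on the chosen component. As a rational section of $\mcL$, each nonzero member of $\langle\bar P,\bar Q\rangle$ has order congruent to $m$ or $m'$ modulo $q$ there. The ramification index is the difference of the two orders that occur. It lies between $1$ and $n<q$, so it is congruent to $\pm(m'-m)$. This proves (ii).
\end{proof}

On a smooth pointed curve, the pencil determines the oper, also after any base change. Indeed, $\mcF=J^1(\mcO(n))$, and the jets of $P,Q$ form a horizontal basis off the marked sections.

Given a basis $P,Q$ of $U$ for which $f=P/Q$ is finite at the marked points, we define $y_i,c_i\in K$ by
\begin{equation} \label{Eexp}
f=y_i+c_iz_i^{e_i}+\cdots\qquad(i=1,\dots,4),
\end{equation}
where $z_i=x-x_i$, or $z_i=1/x$ if $x_i=\infty$.

\subsection{The pencil at a cusp}

Let $s$ be a cusp above $x_j$, with local ring $R$. Write $b:=b_s$ and $\{j,j',j''\}=\{1,2,3\}$. After a constant change of coordinate permuting $0,1,\infty$, we may assume that $x_j=0$. Then $t$ is a uniformizer of $R$ by (F1). The two models in Proposition \ref{Pgood} have coordinates $x$ and $w:=x/t$.

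\begin{lemma} \label{Lcusp}
We have $b<e_j+e_4$, and $U\cap R[x]$ has a basis $P,Q$ with the following properties.
\begin{itemize}
\item[(i)] The resultant of $P,Q$, as forms of degree $n$, has order $\frac14\bigl((e_j+e_4-1)^2-b^2\bigr)$.
\item[(ii)] The elements $y_{j'}$, $y_{j''}$, $y_{j'}-y_{j''}$, $c_{j'}$, $c_{j''}$ are units of $R$. Moreover, $y_j,y_4\in t^bR$, $\ord(y_4-y_j)=b$, and $\ord(c_i)=b-e_i$ for $i=j,4$.
\end{itemize}
\end{lemma}

\begin{proof}
By the theory of elementary divisors, there are a basis $P,Q$ of $U\cap R[x]$ and integers $\alpha\geq\beta\geq0$ such that
\[
P_1:=t^{-\alpha}P(tw),\qquad Q_1:=t^{-\beta}Q(tw)
\]
form a basis of $U\cap R[w]$. By Proposition \ref{Pgood}, the Wronskian $W$ of $P,Q$ is a unit times $x^{e_j-1}(x-t)^{e_4-1}$ near $(t,x)=(0,0)$. By the same proposition, the Wronskian $t^{1-\alpha-\beta}W(tw)$ of $P_1,Q_1$ has nonzero reduction. Hence $\alpha+\beta=e_j+e_4-1$.

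Since $P_1,Q_1$ are integral, $\ord_0\bar P\geq\alpha$ and $\ord_0\bar Q\geq\beta$. Thus
\[
\alpha+\beta-1=\ord_0\overline W\geq\ord_0\bar P+\ord_0\bar Q-1\geq\alpha+\beta-1.
\]
It follows that $\ord_0\bar P=\alpha$ and $\ord_0\bar Q=\beta$, and hence $\deg\bar P_1=\alpha$ and $\deg\bar Q_1=\beta$. Also $\alpha\neq\beta$, since otherwise the first inequality would be strict. Proposition \ref{Pgood}(ii) and the parity of $\alpha+\beta$ now give $\alpha-\beta=b$. In particular, $b<e_j+e_4$.

The curves $P=0$ and $Q=0$ in $\mbP^1_R$ can meet only at $(t,x)=(0,0)$. They have multiplicities $\alpha,\beta$ there, and their tangent directions are the roots of $\bar P_1$ and $\bar Q_1$. These have no common root by Proposition \ref{Pgood}(i). So the intersection number, which is the order of the resultant, equals $\alpha\beta$. This proves (i).

Each of $\bar P/\bar Q$ and $\bar P_1/\bar Q_1$ is a tame map, unramified outside two marked points and the node. If its degree is $\nu$, then its three indices have sum $2\nu+1$ by the Riemann--Hurwitz formula. Each index is at most $\nu$, so any two have sum greater than $\nu$. Hence the three points have distinct images. The image of the node is $0$ for $\bar P/\bar Q$ and $\infty$ for $\bar P_1/\bar Q_1$. Replacing $Q$ by $Q+aP$ for a general $a\in k$, which leaves $\bar Q_1$ unchanged, we make $\bar P/\bar Q$ finite at $x_{j'},x_{j''}$. Assertion (ii) now follows from Proposition \ref{Pgood}(i) and $f=t^bP_1/Q_1$.
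\end{proof}

\section{The genus formula for proper dormant modular curves} \label{S3}

This section proves \eqref{EQ} and \eqref{EL} and deduces Theorem \ref{ThA}. Note that if $S$ is proper, then $t$ is finite by (F1), so $\overline S=S$.

\subsection{Zeros of the resultant}

\begin{prop} \label{PQ}
If $S$ is proper, then \eqref{EQ} holds.
\end{prop}

\begin{proof}
Extend $U$ to a subbundle $\mcU$ of $\mcO_S\otimes k[x]_{\leq n}$. By Proposition \ref{Pgood}(i), the Wronskian identifies $\det\mcU$ with the line bundle of forms with divisor $\sum_i(e_i-1)x_i$. Only $x_4=t$ moves, so this is $t^*\mcO(1-e_4)$. The resultant is a section of $(\det\mcU)^{-n}$, and it can vanish only at cusps. There are $d$ cusps above each $x_j$, so Lemma \ref{Lcusp}(i) gives
\[
4n(e_4-1)d=d\sum_{j=1}^3(e_j+e_4-1)^2-\sum_{s\in C}b_s^2.
\]
Substituting $2n=\sum_ie_i-2$, we obtain \eqref{EQ}.
\end{proof}

\subsection{Zeros of a determinant}

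In the notation of \eqref{Eexp}, put
\[
\omega:=\frac{\det\bigl(1,\ y_i,\ y_i^2,\ \dd y_i\bigr)_{i=1}^4}{c_1c_2c_3c_4}.
\]
This is independent of the basis of $U$. Indeed, for $a\in K^\times$, the substitutions $f\mapsto f+a$, $f\mapsto af$, and $f\mapsto1/f$ multiply both numerator and denominator by $1$, $a^4$, and $\prod_iy_i^{-2}$, respectively. Since $c_4(\dd x)^{e_4}$ does not depend on the coordinate $x$, we regard $\omega$ as a rational section of $\Omega_S\otimes t^*\mcT_{\mbP^1}^{\otimes e_4}$.

\begin{lemma} \label{Lint}
The section $\omega$ has neither zeros nor poles on $S\setminus C$.
\end{lemma}

\begin{proof}
At $s\in S\setminus C$, choose $P,Q$ as in Proposition \ref{Pgood} with all $y_i\in R$. The $c_i$ are units, so $\omega$ is regular. Let a dot denote the derivative at $s$ with respect to a uniformizer of $R$. If $\omega(s)=0$, there are $\epsilon\in k$ and a polynomial $\varphi$ of degree at most $2$, not both zero, with $\epsilon\dot y_i=\varphi(\bar y_i)$ for all $i$.

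Consider $\xi:=\epsilon\dot f-\varphi(\bar f)$. It is a global section of $\bar f^*\mcT_{\mbP^1}$, a line bundle of degree $2n$. By \eqref{Eexp}, it vanishes to order at least $e_i$ at $x_i$ for $i\leq3$, and
\[
\xi=-\epsilon\,\dot t\,e_4\bar c_4z_4^{e_4-1}+O(z_4^{e_4})
\]
at $x_4$. These are $2n+1$ zeros, so $\xi=0$ and $\epsilon\dot t=0$. Since $\bar f$ is nonconstant, $\epsilon\neq0$. Hence $\dot t=0$, and $\dot f$ is induced by an infinitesimal M\"obius transformation of the target. The pointed curve and the pencil, and therefore the oper, are thus constant to first order at $s$. This is impossible, because $S$ is their moduli space.
\end{proof}

\begin{prop} \label{PL}
If $S$ is proper, then \eqref{EL} holds.
\end{prop}

\begin{proof}
At a cusp, use the basis of Lemma \ref{Lcusp}, and write $y_4-y_j=t^bu$ with $u$ a unit. In the determinant, subtract row $j$ from row $4$ and divide the result by $t^b$. Then divide the last column by $\dd t/t$. Modulo $t$, the rows become
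\[
(1,\bar y_{j'},\bar y_{j'}^2,0),\quad(1,\bar y_{j''},\bar y_{j''}^2,0),\quad(1,0,0,0),\quad(0,\bar u,0,b\bar u).
\]
They are linearly independent, as $p\nmid b$. So the determinant has order $b-1$, and
\[
\ord_s\omega=(b-1)-(2b-e_j-e_4)=e_j+e_4-1-b.
\]
By Lemma \ref{Lint}, summing over the cusps gives
\[
2g-2+2de_4=d(e_1+e_2+e_3)+3d(e_4-1)-\sum_{s\in C}b_s,
\]
which is \eqref{EL}.
\end{proof}

\subsection{Proof of Theorem \ref{ThA}} \label{SSproofA}

Multiplying \eqref{EL} by $q$ and using \eqref{EQ}, we get
\[
q(2g-2+3d)=d+d\sum_{i=1}^4e_i(q-e_i)-\sum_{s\in C}b_s(q-b_s).
\]
The product $a(q-a)$ is unchanged by $a\mapsto q-a$, so we may replace $e_i$ by $\rho_i^\circledast$ and $b_s$ by $\lambda_s^\circledast$. Since $\sharp(C)=3d$, this is \eqref{EA1}.

Suppose that $\rho_i^\odd\leq\frac{q-3}4$ for all $i$. Then every $\rho_i^\circledast$ is odd, so $e_i=\rho_i^\circledast$. By Lemma \ref{Lcusp}, $b_s<q/2$, so $b_s=\lambda_s^\circledast$. Thus \eqref{EL} is \eqref{EA2}. \qed

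\begin{exa} \label{Excounter}
Let $p=5$, $N\geq2$, and $\rho_i^\circledast=3$ for all $i$. In (F2), the triangle inequality gives $\lambda^\odd\in\{1,3,5\}$. The value $5$ is not a unit, and the other two are admissible. So $d=2$, and the right-hand side of \eqref{EA1} is
\[
1+\frac{9q-35}{q}-\frac{3(4q-10)}{2q}=4-\frac{20}{q}\notin\mbZ.
\]
Hence \eqref{EA1} fails, and $S$ is not proper. The inequalities required for \eqref{EA2} hold, and that formula would give $4$. By Theorem \ref{ThB}, the genus is $0$.

The mechanism is easiest to see for $p=3$ (cf. \cite{Oss2}). The maps
\[
f=\frac{x^2(x+1+t)}{(1+t)x+t}
\]
have Wronskian $-(1+t)x(x-1)(x-t)$. They have indices $(2,2,2,2)$ for $t\neq0,\pm1$, but become inseparable at $t=-1$. When $N\geq2$ and $\rho_i^\circledast=2$, Proposition \ref{Pgood} forbids this at a point of $S$.
\end{exa}

\section{The genus formula at arbitrary level} \label{S4}

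We now assume only that $d>0$, and prove Theorem \ref{ThB}. Every component of $\overline S$ contains a cusp, so the $y_i\in K$ are distinct by Lemma \ref{Lcusp}. Let $y:\overline S\to\mbP^1$ be their cross-ratio, normalized so that $y=y_4$ when $(y_1,y_2,y_3)=(0,1,\infty)$. Denote by $\Gamma\subseteq\mbP^1\times\mbP^1$ the reduced image of $(t,y)$, and by $\Gamma^\circ$ its part over $\mcM_{0,4}$. The main point is that $\Gamma^\circ$ is \'etale over the $y$-line, even at points that do not come from $S$ (cf. Proposition \ref{Petale}).

\subsection{The case of level one}

\begin{lemma} \label{Lone}
If $N=1$, then $y:\Gamma^\circ\to\mbP^1$ is \'etale.
\end{lemma}

\begin{proof}
Let $s\in S\setminus C$. By Lemma \ref{Lint}, at least three of the $\bar y_i$ are distinct. After a M\"obius transformation over $R$ making three such $y_i$ constant, the same lemma says that the fourth has nonzero differential. So $y$ is \'etale at $s$.

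Suppose that $s,s'\in S\setminus C$ have the same image under $(t,y)$. Two values $\bar y_i,\bar y_{i'}$ can coincide only if $e_i+e_{i'}\leq n$, and this cannot hold for two complementary pairs of indices. So the quadruples $(\bar y_i)_i$ at $s$ and $s'$ are projectively equivalent, even when their cross-ratio is $0$, $1$, or $\infty$. Choose the two maps $P/Q$ and $P_*/Q_*$ over $k$ so that these quadruples agree. The form $PQ_*-P_*Q$ has degree $2n$ and at least $\sum_ie_i=2n+2$ zeros. Hence the pencils agree, and $s=s'$.

By (F1), $S\setminus C\to\Gamma^\circ$ is finite. As it is also injective and unramified, it is an isomorphism.
\end{proof}

\subsection{Reduction of the level}

Let $N\geq2$, and mark by $\flat$ the objects attached to level $N-1$ and the reduction of $\rho$. In particular, $q^\flat=q/p$, and there is a level reduction map $S\to S^\flat$ over $\overline{\mcM}_{0,4}$. For each $i$, exactly one of the following holds:
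\[
(+)\quad e_i=\kappa_iq^\flat+e_i^\flat,\ \ 0\leq\kappa_i<p;\qquad\quad(-)\quad e_i=\kappa_iq^\flat-e_i^\flat,\ \ 0<\kappa_i\leq p.
\]

A \emph{flagged bundle} on a $4$-pointed line is a vector bundle of rank $2$ with a line, its \emph{flag}, in the fiber at each marked point. Write $V_\eta$ for the trivial bundle with flags $0,1,\infty,\eta$.

Let $V$ be a flagged bundle on the first Frobenius twist of $(\mbP^1;0,1,\infty,\tau)$. Near the $i$-th point, choose a basis $v,v'$ of $V$ with $v$ spanning the flag. Let $H(V)$ be the modification of the Frobenius pull-back of $V$ having the basis $z^{-\kappa_i}v,\ v'$ near the $i$-th point $z=0$. We take its flag to be spanned by $z^{-\kappa_i}v$ in case $(+)$ and by $v'$ in case $(-)$. By the bounds on $\kappa_i$, this flagged bundle is independent of the choices, and its formation commutes with base change. It carries a canonical logarithmic connection with vanishing $p$-curvature, whose residues act on the flags by elements of $\mathbb F_p$.

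\begin{lemma} \label{Lred}
Over an algebraic closure $\overline K$ of $K$, and for $\tau=t^{q^\flat}$, the flagged bundle $H(V_y)$ is a twist of $V_{y^\flat}$ by a line bundle.
\end{lemma}

\begin{proof}
Identify $V_y$ with $\mcO\otimes U$, whose $i$-th flag consists of the forms vanishing at $x_i$. Do the same for $V_{y^\flat}$. The generic fibers of $H(V_y)$ and $V_{y^\flat}$ are then $\overline K(x^{q^\flat})\cdot U$ and $\overline K(x^{q^\flat})\cdot U^\flat$. These are the spaces of rational solutions for two representatives of one oper of level $N-1$. By (F3), multiplication by a rational function identifies them.

At any point of the $x$-line, put $e:=e_i^\flat$ if the point is $x_i$, and $e:=1$ otherwise. By construction, each of the two bundles has a local basis of solutions of orders $m,m+e$ for some $m$, and at a marked point the second one spans the flag. The stalk therefore consists of the solutions of order $\geq m$, and the flag comes from those of order $>m$. Since $2e\not\equiv0\pmod{q^\flat}$, the orders occurring in the solution space determine $m$ modulo $q^\flat$. So the two flagged bundles differ by a divisor.
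\end{proof}

Consider the open set of $(\tau,\eta)\in\mcM_{0,4}\times\mbP^1$ for which $H(V_\eta)$ is a twist of the trivial bundle with four distinct flags. By Lemma \ref{Lred}, it is nonempty, and the cross-ratio of these flags is a function $\Phi(\tau,\eta)$ on it satisfying
\begin{equation} \label{Erec}
y^\flat=\Phi(t^{q^\flat},y).
\end{equation}

\begin{lemma} \label{Lreg}
The function $\Phi$ extends to a morphism $\mcM_{0,4}\times\mbP^1\to\mbP^1$.
\end{lemma}

\begin{proof}
Otherwise, resolving a point of indeterminacy produces an exceptional curve on which $\Phi$ is nonconstant. Let $A$ be its discrete valuation ring. Then $\bar\tau\in\mcM_{0,4}(k)$ and $\bar\eta\in\mbP^1(k)$, while $\bar\Phi$ is transcendental over $k$. For some $r$, the flagged bundle $\mcE:=V_\Phi(r\cdot\infty)$ on $\mbP^1_A$ has generic fiber $H(V_\eta)$. Write the connection on this fiber as $\dd+\Theta$, with $\Theta$ a matrix of logarithmic forms.

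We first show that $\Theta$ is integral over $A$. If not, multiplying it by a positive power of a uniformizer and reducing gives a nonzero matrix $\theta$ of logarithmic forms. The residues of $\theta$ kill the flags, and the leading term of the $p$-curvature gives $\theta^p=0$. Let $\mcO(-m)\subseteq\mcO^{\oplus2}$ be the kernel of $\theta$. Then $\theta$ induces a nonzero map $\mcO(m)\to\mcO(2-m)$, which vanishes at each marked point whose flag is not in the kernel. So at least $2+2m$ flags lie in $\mcO(-m)$. Either $m=0$ and two flags coincide, or $m=1$ and the flags have cross-ratio $\bar\tau$. Both contradict the transcendence of $\bar\Phi$.

Cartier descent for $(\mcE,\dd+\Theta)$ now extends $V_\eta$ over the Frobenius twist of $\mbP^1_A$, except at the four closed marked points. Since this surface is regular, we obtain a vector bundle $V$ on all of it, and the flags extend uniquely. The bundles $H(V)$ and $\mcE$ agree outside finitely many closed points, and their flags agree generically. Hence $H(V)=\mcE$ and $H(\overline V)=\overline{\mcE}$.

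Finally, over an algebraic closure of the residue field, $\overline V$ is isomorphic to a flagged bundle defined over $k$. Indeed, if its underlying bundle is trivial, then so is that of $V$, and the flags of $\overline V$ either take at most three values or have cross-ratio $\bar\eta$. If the underlying bundle is $\mcO(m)\oplus\mcO(-m)$ with $m\geq1$, then each flag outside $\mcO(m)$ has one affine coordinate. Automorphisms can make any three of these coordinates $0$, and a fourth one $0$ or $1$. It follows that $\overline{\mcE}=H(\overline V)$ is also defined over $k$. So $\bar\Phi\in k$, a contradiction.
\end{proof}

\begin{prop} \label{Petale}
For every $N$, the morphism $y:\Gamma^\circ\to\mbP^1$ is \'etale. In particular, $\Gamma^\circ$ is smooth.
\end{prop}

\begin{proof}
We use induction on $N$, starting from Lemma \ref{Lone}. By Lemma \ref{Lreg}, $\Psi(t,y):=(t,\Phi(t^{q^\flat},y))$ is an endomorphism of $\mcM_{0,4}\times\mbP^1$. By induction, $(\Gamma^\flat)^\circ$ has local equations $G$ with $\partial G/\partial t$ invertible. Since $p\mid q^\flat$, we have
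\[
\partial(G\circ\Psi)/\partial t=(\partial G/\partial t)\circ\Psi.
\]
So $\Psi^{-1}((\Gamma^\flat)^\circ)$ is a curve \'etale over the $y$-line. By \eqref{Erec}, $\Gamma^\circ$ is a union of its components.
\end{proof}

\subsection{Proof of Theorem \ref{ThB}} \label{SSproofB}

By Lemma \ref{Lcusp}(ii), a cusp $s$ above $x_j$ maps to $(x_j,x_j)$. In coordinates centered there, its branch is a graph $y=t^{b_s}\cdot\text{unit}$. The $d$ exponents above $x_j$ are distinct by (F2). Hence $\Gamma$ has degree $d$ over the $t$-line, and $\overline S$ is its normalization. Two branches at $(x_j,x_j)$ meet with multiplicity $\min(b_s,b_{s'})$.

Let $h$ be the degree of $y$. In view of Proposition \ref{Petale}, the adjunction formula for $\Gamma$ and the Riemann--Hurwitz formula for $y$ read
\[
g=(d-1)(h-1)-\sum_{\{s,s'\}}\min(b_s,b_{s'}),\qquad 2g-2=-2h+\sum_{s\in C}(b_s-1).
\]
Eliminating $h$, we obtain
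\[
d(2g-3+3d)=(d-1)\sum_{s\in C}b_s-2\sum_{\{s,s'\}}\min(b_s,b_{s'})=\sum_{\{s,s'\}}|b_s-b_{s'}|.
\]
The $b_s$ above a given $x_j$ have the same parity, so $|b_s-b_{s'}|=|\lambda_s^\odd-\lambda_{s'}^\odd|$. \qed

\begin{cor}
We always have $g<dq<q^2/2$. If $N=1$, then $g=\frac12(d-1)(d-2)$.
\end{cor}

\begin{proof}
The sum in Theorem \ref{ThB} has $3\binom d2$ terms, each less than $q$, and $d<q/2$ by (F2). If $N=1$, the $\lambda_s^\odd$ above each $x_j$ are $d$ consecutive odd integers, so the sum equals $d^3-d$.
\end{proof}

In particular, the estimate $g=O(p^{2N})$, which is used in \cite{AMW} to study the towers, remains valid.

\begin{exa}
In Example \ref{Excounter}, the exponents above each $x_j$ are $1,3$. Thus $g=0$ and $h=4$. This agrees with the number $9-5$ of covers of degree $5$ and type $(3,3,3,3)$ in characteristic $5$ given by \cite[Theorem 1.1]{BoOs}.

For $p=3$, $N=2$, and $\rho_i^\circledast=4$, the exponents are $1,5,7$, so $g=3$. The two sides of \eqref{EQ} are $225$ and $189$, so $S$ is not proper. Nevertheless, \eqref{EA1} also gives $3$. Properness is therefore sufficient for \eqref{EA1}, but not necessary.
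\end{exa}

\begin{thebibliography}{KoWa}

\bibitem[AMW]{AMW} K. Aoyama, Y. Morita, and Y. Wakabayashi, \emph{Genus formulas for dormant modular curves and asymptotic behavior of their function fields}, arXiv:2605.17973.

\bibitem[BoOs]{BoOs} I. I. Bouw and B. Osserman, \emph{Some $4$-point Hurwitz numbers in positive characteristic}, arXiv:0906.1793.

\bibitem[KoWa]{KoWa} Y. Kondo and Y. Wakabayashi, \emph{Explicit computation of the generic degree of the generalized Verschiebung in rank two}, arXiv:2509.03993.

\bibitem[LaPa]{LaPa} Y. Laszlo and C. Pauly, \emph{On the Hitchin morphism in positive characteristic}, Internat. Math. Res. Notices (2001), 129--143.

\bibitem[LiOs]{LiOs} F. Liu and B. Osserman, \emph{The irreducibility of certain pure-cycle Hurwitz spaces}, arXiv:math/0609118.

\bibitem[Moc]{Moc} S. Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller theory}, AMS/IP Studies in Advanced Mathematics 11, 1999.

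\bibitem[Oss1]{Oss1} B. Osserman, \emph{Logarithmic connections with vanishing $p$-curvature}, arXiv:math/0409145.

\bibitem[Oss2]{Oss2} B. Osserman, \emph{Rational functions with given ramification in characteristic $p$}, arXiv:math/0407445.

\bibitem[Wak1]{Wak1} Y. Wakabayashi, \emph{Arithmetic liftings and $2$d TQFT for dormant opers of higher level}, arXiv:2209.08528.

\bibitem[Wak2]{Wak2} Y. Wakabayashi, \emph{Differential modules and dormant opers of higher level}, arXiv:2201.11266.

\bibitem[Wak3]{Wak3} Y. Wakabayashi, \emph{Frobenius pull-back of parabolic bundles and dormant opers}, arXiv:2408.12267.

\end{thebibliography}

\end{document}
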